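\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}

\begin{document}

\title{The spectral radius of graphs without long paths:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov determined the graphs of largest spectral radius among the $P_{2k+2}$-free and among the $P_{2k+3}$-free graphs of order $n\geq2^{4k}$. We give a short proof of his theorem, including the uniqueness of the extremal graphs, for all $k\geq1$ and $n\geq(k+3)^{2}$. One argument covers both parities. It uses no result from extremal graph theory, only the Perron--Frobenius theorem and Rayleigh's principle.
\end{abstract}

\section{Introduction}

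Which graph of order $n$ has the largest spectral radius if the path $P_{l}$ on $l$ vertices is forbidden? Nikiforov \cite{Nik10} answered this question for large $n$. Let $S_{n,k}$ be the join of a clique of order $k$ and an independent set of order $n-k$, and let $S_{n,k}^{+}$ be $S_{n,k}$ with one more edge. For $n\geq2^{4k}$, the unique extremal graph is $S_{n,k}$ when $l=2k+2$ and $S_{n,k}^{+}$ when $l=2k+3$. The purpose of this note is to prove this theorem briefly and from first principles.

\subsubsection*{Earlier proofs}

The proof in \cite{Nik10} repeatedly deletes a vertex with smallest eigenvector entry and estimates the accumulated loss of spectral radius. It then applies an eigenvalue bound from \cite{HSF01,Nik02}, the Erd\H{o}s--Gallai theorem \cite{ErGa59}, and the connected version of that theorem due to Kopylov \cite{Kop77} and to Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS08}.

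Gao and Hou \cite{GaHo19} proved a stronger statement, about long cycles, for $k\geq2$ and $n\geq13k^{2}$. They use the Kelmans operation, the same edge theorems, and a case analysis of row sums. Cioab\u{a}, Desai and Tait \cite{CDT23} extended the theorem from paths to trees for sufficiently large $n$.

The most complete result on paths is due to Ai, Lei, Ning and Shi \cite{ALNS23}. Combining Kopylov's technique with the Kelmans operation, they reduce the problem, for every $n$, to an explicit list of graphs. They then compare these graphs using an eigenvalue inequality of Sun and Das, and obtain the theorem for $n\geq3l$. Their range of $n$ is wider than ours; our contribution is the simplicity of the argument.

\subsubsection*{The present proof}

We use one observation about a connected graph whose longest paths have $p\leq2k+2$ vertices: if a subgraph of minimum degree at least $k$ is not covered by some longest path, then its minimum degree is exactly $k$, and at most $p-k$ vertices lie on all longest paths. It follows that one of two things happens. Either the graph can be reduced to $p$ vertices by deleting vertices of degree less than $k$, and then its spectral radius is small. Or it can be reduced to $p-k$ vertices by deleting vertices of degree at most $k$, and then it can be compared directly with $S_{n,k}$ or $S_{n,k}^{+}$.

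\subsubsection*{Sources of the ideas}

Counting the neighbors of a vertex on a longest path is classical (see, e.g., \cite{ErGa59,FaSc75}), and successive deletion of vertices of small degree is the basis of Kopylov's method \cite{Kop77}. Much finer structure theorems for graphs without long paths are proved in \cite{FKV16,NiYu14}.

Bounds on the spectral radius in terms of edge counts of all subgraphs go back to Guiduli \cite{Gui96}, whose extremal problem was settled by Li, Wang and Zhai (see the account in \cite{CZZ26}). The case $q=k+1$ of Lemma \ref{compare} below is Nikiforov's theorem on degenerate graphs \cite{Nik14}. Our proof of that lemma splits an eigenvector into level sets, a standard device used recently in \cite{CZZ26,KLSWZ26}. Lemma \ref{sparse} is an instance of the row sum method, which appears in \cite{FMS93,Nik10,GaHo19}. None of these results is assumed here.

Section \ref{main} states the theorem, Section \ref{proofs} proves it, and Section \ref{last} comments on the range of $n$.

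\section{Main result}\label{main}

Graphs are finite and simple, and isomorphic graphs are regarded as equal. For a graph $G$ we use the following notation:\medskip

- $\mu(G)$ is the largest eigenvalue of its adjacency matrix;

- $e(G)$ is its number of edges and $\delta(G)$ its minimum degree;

- $e_{G}(X)$ is the number of edges inside a set $X\subseteq V(G)$;

- $\Gamma(u)$ is the neighborhood of a vertex $u$, and $d(u)=|\Gamma(u)|$.\medskip

We also write $[a]=\{1,\ldots,a\}$.

\subsection{The extremal graphs}

Removing the $k$ clique vertices cuts a path of $S_{n,k}$ or $S_{n,k}^{+}$ into at most $k+1$ pieces. Hence $P_{2k+2}\nsubseteq S_{n,k}$ and $P_{2k+3}\nsubseteq S_{n,k}^{+}$.

Let $\mu=\mu(S_{n,k})$. By symmetry, a positive eigenvector to $\mu$ takes one value $y$ on the clique and one value $z$ elsewhere. Thus $\mu y=(k-1)y+(n-k)z$ and $\mu z=ky$, which gives
\begin{equation}
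\mu\,(\mu-k+1)=k(n-k). \label{root}
\end{equation}

\subsection{The upper bound}

\begin{theorem}\label{th}
Let $G$ be a graph of order $n\geq(k+3)^{2}$, where $k\geq1$.

(a) If $P_{2k+2}\nsubseteq G$ and $\mu(G)\geq\mu(S_{n,k})$, then $G=S_{n,k}$.

(b) If $P_{2k+3}\nsubseteq G$ and $\mu(G)\geq\mu(S_{n,k}^{+})$, then $G=S_{n,k}^{+}$.
\end{theorem}

Since $(k+3)^{2}\leq2^{4k}$ for every $k\geq1$, this contains Nikiforov's theorem in full.

\section{Proofs}\label{proofs}

\subsection{Some standard facts}

We need Rayleigh's principle and the Perron--Frobenius theorem in the following form (see, e.g., \cite{HoJo85}).

\begin{fact}\label{pf}
Let $A$ be the adjacency matrix of a graph $G$. Then $\mu(G)$ has a nonnegative eigenvector, and every unit vector $\mathbf{x}$ satisfies $\mathbf{x}^{T}A\mathbf{x}\leq\mu(G)$, with equality only for eigenvectors to $\mu(G)$. If $G$ is connected, then every nonnegative eigenvector to $\mu(G)$ is positive, and every proper subgraph of $G$ has smaller spectral radius.
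\end{fact}

Call $G$ \emph{$(t,h)$-degenerate} if every subgraph with more than $h$ vertices has minimum degree at most $t$. In such a graph, any set $X$ can be reduced to $j=\min\{|X|,h\}$ vertices by deleting one vertex at a time, losing at most $t$ edges at each step. Therefore
\begin{equation}
e_{G}(X)\leq\binom{j}{2}+t\,(|X|-j). \label{peel}
\end{equation}

\subsection{Lemmas supporting the proof of Theorem \ref{th}}

Throughout, $k\geq1$ is an integer. The first lemma contains everything we need about paths.

\begin{lemma}\label{paths}
Let $G$ be a connected graph whose longest paths have $p\leq2k+2$ vertices. Then $G$ is $(k-1,p)$-degenerate or $(k,p-k)$-degenerate.
\end{lemma}

\begin{proof}
We first prove the following claim.\medskip

\emph{If a subgraph $H$ with $\delta(H)\geq k$ has a vertex outside some longest path $P$, then $\delta(H)=k$, and at most $p-k$ vertices lie on all longest paths.}\medskip

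Consider the paths disjoint from $P$ whose first vertex has a neighbor on $P$ and whose last vertex is in $H$; a single vertex counts as a path. Such paths exist because $G$ is connected. Let $Q$ be a longest one, with $r$ vertices and last vertex $w$. Every neighbor of $w$ in $H$ lies on $P$ or on $Q$, so $w$ has at least $\delta(H)-(r-1)$ neighbors on $P$. Let $v=w$ if $w$ has a neighbor on $P$, and let $v$ be the first vertex of $Q$ otherwise. In both cases $v$ is an end of $Q$, and the number $b$ of its neighbors on $P$ satisfies
\[
b\geq1\qquad\text{and}\qquad r+b-1\geq\delta(H).
\]

Removing these $b$ neighbors cuts $P$ into two outer and $b-1$ inner segments, a priori possibly empty. If we replace an outer segment by $Q$, or an inner segment by $v$, we obtain a path again. Since $P$ is longest, each outer segment has at least $r$ vertices and each inner segment has at least one. Hence
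\[
2k+2\geq p\geq b+2r+(b-1)=2(r+b-1)+1\geq2\delta(H)+1\geq2k+1 .
\]
It follows that $\delta(H)=r+b-1=k$, and that at most one segment is longer than its replacement. The remaining segments contain at least $2r+(b-1)-r=k$ vertices in total, and replacing any one of them gives a longest path that avoids it. This proves the claim.

Now suppose that $G$ is not $(k-1,p)$-degenerate. Then some subgraph of minimum degree at least $k$ has more than $p$ vertices, so by the claim at most $p-k$ vertices lie on all longest paths. Thus every subgraph with more than $p-k$ vertices has a vertex outside some longest path. By the claim again, its minimum degree cannot exceed $k$.
\end{proof}

The next two lemmas bound the spectral radius in the two cases of Lemma \ref{paths}.

\begin{lemma}\label{sparse}
If $G$ is a $(k-1,2k+2)$-degenerate graph of order $n$ and $\mu=\mu(G)$, then
\[
\mu\,(\mu-k+1)\leq(k-1)n+6(k+1).
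\]
\end{lemma}

\begin{proof}
For $0\leq j\leq2k+2$ we have $\binom{j}{2}-(k-1)j=j(j+1-2k)/2\leq3(k+1)$. So (\ref{peel}) gives $e_{G}(X)\leq(k-1)|X|+3(k+1)$ for every set $X$. Consequently, for every vertex $u$,
\[
\sum_{v\in\Gamma(u)}d(v)\leq e(G)+e_{G}(\Gamma(u))\leq(k-1)n+(k-1)d(u)+6(k+1).
\]
In other words, if $A$ is the adjacency matrix and $\mathbf{1}$ is the all-ones vector, then each entry of $(A^{2}-(k-1)A)\mathbf{1}$ is at most $(k-1)n+6(k+1)$. Take the inner product with a nonnegative eigenvector to $\mu$ whose entries sum to $1$.
\end{proof}

\begin{lemma}\label{compare}
Let $(q,S)$ be $(k+1,S_{n,k})$ or $(k+2,S_{n,k}^{+})$, where $n\geq q$. If $G$ is a $(k,q)$-degenerate graph of order $n$ and $\mu(G)\geq\mu(S)$, then $G=S$.
\end{lemma}

\begin{proof}
Label the vertices of $G$ by $[n]$ so that a unit eigenvector $\mathbf{x}$ to $\mu(G)$ satisfies $x_{1}\geq\cdots\geq x_{n}\geq0$. Label $S$ so that $[q]$ is a clique and every other vertex has neighborhood $[k]$. By (\ref{peel}),
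\begin{equation}
e_{G}([a])\leq e_{S}([a])\qquad(1\leq a\leq n). \label{initial}
\end{equation}
Let $A$ and $B$ be the adjacency matrices of $G$ and $S$, and let $\mathbf{1}_{a}$ be the indicator vector of $[a]$. We show that
\begin{equation}
\mathbf{1}_{a}^{T}A\mathbf{1}_{b}\leq\mathbf{1}_{a}^{T}B\mathbf{1}_{b}\qquad(1\leq a,b\leq n). \label{corner}
\end{equation}
By symmetry assume $a\leq b$. If $a\leq k$, the right side is $a(b-1)$, the largest value possible for any graph. If $a>k$, then $[b]\setminus[a]$ is independent in $S$, so (\ref{initial}) gives
\[
\mathbf{1}_{a}^{T}A\mathbf{1}_{b}=e_{G}([a])+e_{G}([b])-e_{G}([b]\setminus[a])\leq e_{S}([a])+e_{S}([b])=\mathbf{1}_{a}^{T}B\mathbf{1}_{b}.
\]

With $x_{n+1}=0$, the vector $\mathbf{x}=\sum_{a=1}^{n}(x_{a}-x_{a+1})\mathbf{1}_{a}$ is a nonnegative combination of the $\mathbf{1}_{a}$. Hence (\ref{corner}) yields
\[
\mu(G)=\mathbf{x}^{T}A\mathbf{x}\leq\mathbf{x}^{T}B\mathbf{x}\leq\mu(S).
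\]
By hypothesis, equality holds throughout. So $B\mathbf{x}=\mu(S)\mathbf{x}=A\mathbf{x}$, and $\mathbf{x}$ is positive because $S$ is connected. For $i\leq k$ we get $(A\mathbf{x})_{i}=(B\mathbf{x})_{i}=\sum_{j\neq i}x_{j}$, so $i$ is adjacent in $G$ to all other vertices. Thus $G$ contains $S_{n,k}$. Since $e(G)\leq e(S)$, the graph $G$ is $S_{n,k}$ or $S$. As $\mu(G)=\mu(S)$, Fact \ref{pf} gives $G=S$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th}}

\begin{proof}
Let $(q,S)$ be $(k+1,S_{n,k})$ in part (a) and $(k+2,S_{n,k}^{+})$ in part (b). Choose a component $G_{0}$ of $G$ with $\mu(G_{0})=\mu(G)$, and delete all edges outside $G_{0}$. If the resulting graph is $S$, then it is connected and nothing was deleted. So we may assume that all vertices outside $G_{0}$ are isolated.

The longest paths of $G_{0}$ have $p\leq k+q\leq2k+2$ vertices. By Lemma \ref{paths}, $G_{0}$ is $(k,q)$-degenerate or $(k-1,2k+2)$-degenerate. The same holds for $G$, since isolated vertices affect neither property.

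In the first case, Lemma \ref{compare} gives $G=S$. In the second case, $\mu=\mu(G)\geq\mu(S_{n,k})$, so (\ref{root}) and Lemma \ref{sparse} give
\[
k(n-k)\leq\mu\,(\mu-k+1)\leq(k-1)n+6(k+1).
\]
Hence $n\leq k^{2}+6k+6<(k+3)^{2}$, a contradiction.
\end{proof}

\section{A concluding problem}\label{last}

The bound $n\geq(k+3)^{2}$ is used only in the last line of the proof. Some bound is necessary: by (\ref{root}), the graph consisting of $K_{2k+1}$ and isolated vertices violates part (a) when $2k+1\leq n\leq3k+2$. By \cite{ALNS23}, a bound linear in $k$ suffices. Our argument does not reach it, because (\ref{peel}) allows the last $2k+2$ vertices in Lemma \ref{sparse} to form a clique.

\begin{problem}
Can Lemma \ref{paths} be refined, with a comparably short proof, so as to give Theorem \ref{th} for $n$ linear in $k$?
\end{problem}

\end{document}
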